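# Weighted and Unweighted Tree Edit Distance from Min-Plus Products: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nogler, Polak, Saha, Vassilevska Williams, Xu and Ye [STOC 2025] showed that the tree edit distance (TED) of forests with $n\ge m$ nodes can be computed in roughly the time of $n/m$ min-plus products of $m\times m$ matrices. This makes TED equivalent to All-Pairs Shortest Paths (APSP). They also showed that bounded monotone products suffice for unit costs. Their proof passes through two intermediate problems, each solved by its own divide-and-conquer scheme in a balanced and an unbalanced version.

We prove both theorems with a single recursion. It builds the alignment graph one edge at a time and maintains distances only on a small separator. One matrix identity moves these distances both down and up the recursion. The proof needs no intermediate problem and no case analysis on the optimal mapping, and it removes the $n^{o(1)}$ factors from the original bounds.

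## 1 Introduction

The Tree Edit Distance problem (TED) asks for the cheapest way to turn one ordered, labeled forest into another by relabeling, deleting and inserting nodes. In the weighted problem the cost $\delta$ of an edit depends on the labels. In the unweighted problem every edit costs $1$.

A line of dynamic programs [Tai79, ZS89, Kle98, DMRW10] brought the running time down to $O(n^3)$. Bringmann, Gawrychowski, Mozes and Weimann [BGMW20] then reduced APSP to weighted TED, and Mao [Mao22] broke the cubic barrier for unit costs. Nogler, Polak, Saha, Vassilevska Williams, Xu and Ye [NPS+25] gave tight reductions from both versions to min-plus products (see Table 1). Their reduction is also the route by which the recent truly subcubic APSP algorithm of Alman and Vassilevska Williams [AV26] applies to TED.

The proof in [NPS+25] has several layers. TED is reduced to *Spine Edit Distance*, which is solved by a recursion with five families of inputs. That recursion calls a second one, for *Forest Edit Distance*. The merging steps distinguish many cases according to where the spine nodes are mapped, and both recursions are redeveloped for forests of unequal size. We know of no other proof.

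> *Question: Is there a direct reduction from TED to min-plus products, without these layers and cases?*

| Work | Setting | Time for sizes $n\ge m$ |
|---|---|---|
| [DMRW10] | weighted | $O(nm^2(1+\log(n/m)))$ |
| [NPS+25] | weighted | $\tilde O\big((n/m)^{1+o(1)}(\mathsf T_{\mathsf{MUL}}(m)+m^{2+o(1)})\big)$ |
| **This work** | weighted | $O\big((n/m)\,\mathsf T_{\mathsf{MUL}}(m)\log^4 n\big)$ |
| [Mao22] | unweighted | $O(nm^{1.9546})$ |
| [NPS+25] | unweighted | $\tilde O\big((n/m)^{1+o(1)}(\mathsf T_{\mathsf{MonMUL}}(m)+m^{2+o(1)}g(m))\big)$ |
| **This work** | unweighted | $\tilde O\big((n/m)\,\mathsf T_{\mathsf{MonMUL}}(m)\big)$ |

*Table 1. Here $\tilde O$ hides powers of $\log n$, and $g$ describes how the cost of a monotone product grows with the size of its entries.*

**Our Results.** We give such a reduction, to the following problem.

> **Min-Plus Matrix Multiplication (MUL)**
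> **Input:** Two $N\times N$ matrices $(a_{ij})$ and $(b_{ij})$.
> **Output:** The matrix with entries $\min_k\{a_{ik}+b_{kj}\}$.

Let $\mathsf T_{\mathsf{MUL}}(N)$ be the time needed for MUL, which is equivalent to APSP [FM71]. Section 3 states the usual regularity assumption on running times.

**Main Theorem 1.** *The tree edit distance of two forests with $n\ge m$ nodes can be computed in time $O\big((n/m)\cdot\mathsf T_{\mathsf{MUL}}(m)\cdot\log^4 n\big)$.*

For unit costs, the same algorithm needs only a special case of MUL.

> **Bounded Monotone Min-Plus Matrix Multiplication (MonMUL)**
> **Input:** Two $N\times N$ matrices of non-negative integers bounded by $O(N)$, with non-decreasing columns.
> **Output:** Their min-plus product.

We write $\mathsf T_{\mathsf{MonMUL}}(N)$ for its running time. The version in [NPS+25] requires only one monotone factor, so any algorithm for it also solves ours.

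**Main Theorem 2.** *The unweighted tree edit distance of two forests with $n\ge m$ nodes can be computed in time $\tilde O\big((n/m)\cdot\mathsf T_{\mathsf{MonMUL}}(m)\big)$.*

Both reductions are deterministic, and they imply the two TED theorems of [NPS+25] shown in Table 1. We have not optimized the powers of $\log n$.

MUL can be solved in time $N^3/2^{\Omega(\sqrt{\log N})}$ [Wil18]. MonMUL can be solved in time $N^{(3+\omega)/2+o(1)}$, where $\omega$ is the matrix multiplication exponent; this was shown with randomization in [CDXZ22] and deterministically in [JPSX26]. Substituting these bounds recovers the algorithmic consequences of [NPS+25].

**Corollary 1.1.** *Weighted TED can be solved in time $n^3/2^{\Omega(\sqrt{\log n})}$, and unweighted TED in time $\tilde O(n\cdot m^{(1+\omega)/2+o(1)})$.*

**At the core of the proof: distances in the whole graph.** Our starting point, taken from [NPS+25], is to combine border-to-border distances of an alignment graph by min-plus products. What we change is the meaning of a subproblem. It receives the distances between its boundary points in the *entire graph built so far*, inserts its own edges, and returns the updated distances. A path then matters only through its first and last visit to the boundary, so we never ask what it does in between.

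**Prior work behind the proof.** Alignment graphs for trees encode the recurrence of Zhang and Shasha [ZS89] and appear, for example, in [Tou05]. Mao [Mao22] used max-plus products of similarity matrices indexed by Euler-tour positions, and exploited their monotonicity and bounded differences. Our ordering of the nodes rests on the heavy-path argument [HT84], which Klein [Kle98] brought to TED.

The shape of the recursion is familiar from other areas. It resembles Harvey's matching algorithm [Har09], which keeps only the relevant submatrix of an inverse up to date, and Lemma 4.5 is a max-plus analogue of the Sherman–Morrison–Woodbury update used there. Related ideas underlie Valiant's parser [Val75], nested dissection [LRT79] and offline dynamic graph algorithms [Epp94].

**Other related works.** Hu, Kociumaka, Nogler and Saha [HKNS26] recently used a hierarchical decomposition of forests to obtain approximate, sublinear and dynamic algorithms for TED.

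## 2 Technical Overview

### 2.1 TED as a sequence of edge insertions

Write the two forests as parenthesis strings along the axes of a grid. Every pair of nodes $e=(v,v')$ has an edge that jumps from just before the two opening parentheses to just after the two closing ones. Its weight is the value of the best mapping that matches $v$ with $v'$ and stays inside their subtrees.

This weight is the gain from matching $v$ with $v'$ plus a longest-path distance, which depends only on the edges of pairs of descendants. Hence TED consists of $nm$ rounds, each with one distance query and one edge insertion. The locations of all queries and insertions are known in advance.

### 2.2 Batching the rounds

Order the nodes of each forest by a postorder that visits the largest child first. Any run of consecutive nodes then occupies only $O(\log n)$ intervals of the parenthesis string. As a result, the rounds of an $s\times s$ block of node pairs take place in a region that meets the rest of the graph in $O(s\log n)$ points. We halve blocks recursively and keep distances only between these points. There are $O(nm/s^2)$ blocks of side $s$, and each costs at most six max-plus products of dimension $O(s\log n)$.

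### 2.3 Organization of the paper

Section 3 fixes notation. Section 4 proves Main Theorem 1, and Section 5 derives Main Theorem 2. The only outside fact used in these proofs is the standard formulation of TED by mappings.

## 3 Preliminaries

**Parentheses and positions.** Let $F$ and $F'$ be forests with $n\ge m$ nodes. A left-to-right depth-first traversal of $F$ writes an opening parenthesis on entering a node and a closing one on leaving it. The gaps of this string, including its two ends, are the *positions* $0,\dots,2n$. For a node $v$, let $\mathsf l(v)$ be the position just before its opening parenthesis and $\mathsf r(v)$ the position just after its closing one. We treat $F'$ likewise.

A *point* is an element of $\{0,\dots,2n\}\times\{0,\dots,2m\}$, and points are compared coordinatewise. A *pair* is an element $e=(v,v')$ of $F\times F'$. It determines four points:
$$\mathsf l(e)=(\mathsf l(v),\mathsf l(v')),\quad \mathsf r(e)=(\mathsf r(v),\mathsf r(v')),\quad \mathsf l^+(e)=\mathsf l(e)+(1,1),\quad \mathsf r^-(e)=\mathsf r(e)-(1,1).$$
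Let $f=(u,u')$ be a pair.

- It lies *between* points $p$ and $q$ if $p\le\mathsf l(f)$ and $\mathsf r(f)\le q$.
- It is *below* $e$ if it lies between $\mathsf l^+(e)$ and $\mathsf r^-(e)$. Equivalently, $u$ and $u'$ are proper descendants of $v$ and $v'$, respectively.
- It is *left of* $e$ if $\mathsf r(f)\le\mathsf l(e)$.

**Mappings and similarity.** A *mapping* is a set of pairs such that, among any two of them, one is below or left of the other. This is the usual notion of a partial matching that preserves ancestry and left-to-right order. The *weight* of a mapping is the sum over its pairs of
$$\eta(v,v')=\delta(v,\varepsilon)+\delta(\varepsilon,v')-\delta(v,v').$$
Let $\mathsf{sim}(F,F')$ be the maximum weight of a mapping. Like [Mao22, NPS+25], we use Tai's formulation [Tai79] of the edit distance:
$$\mathsf{ed}(F,F')=\sum_{v\in F}\delta(v,\varepsilon)+\sum_{v'\in F'}\delta(\varepsilon,v')-\mathsf{sim}(F,F').$$
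Section 4 computes $\mathsf{sim}$ for an arbitrary function $\eta$. For a pair $e$, define
$$\mathrm w(e)=\eta(e)+\max\{\text{weight of }M : M\text{ is a mapping whose pairs are all below }e\}.$$

**Padding.** Put a chain of at least one new node on top of each forest, so that its size becomes the next larger power of two. Set $\eta=0$ on all pairs that involve a new node. The sizes at most double, and the original similarity equals $\mathrm w(\rho)$, where $\rho$ is the pair of new roots. So from now on $F$ and $F'$ are trees, $n\ge m\ge2$ are powers of two, and the goal is to compute $\mathrm w(\rho)$.

**Matrix products.** We write $\star$ for the max-plus product, which is MUL up to signs. As usual, a sufficiently negative number stands in for $-\infty$.

We assume that both running times $\mathsf T$ are regular: $\mathsf T(N)/N^2$ is non-decreasing and $\mathsf T(2N)=O(\mathsf T(N))$. The master-theorem arguments of [NPS+25] need a condition of this kind too. By splitting into submatrices, a product of dimensions at most $kN$ takes time $O(k^3\,\mathsf T_{\mathsf{MUL}}(N))$.

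## 4 Reduction from Tree Edit Distance to APSP

This section proves Main Theorem 1.

### 4.1 Partial alignment graphs

**Definition 4.1.** For a set $A$ of pairs, $G_A$ is the directed acyclic graph on all points with

- *grid edges* of weight $0$ from $(x,x')$ to $(x+1,x')$ and to $(x,x'+1)$, and
- a *jump edge* of weight $\mathrm w(e)$ from $\mathsf l(e)$ to $\mathsf r(e)$, for each $e\in A$.

Let $d_A(p,q)$ be the maximum weight of a path from $p$ to $q$ in $G_A$; it is $-\infty$ exactly when $p\not\le q$. We call $A$ *closed* if every pair below a member of $A$ is in $A$.

We write $d_A[U,W]$ for the matrix of distances from a point set $U$ to a point set $W$. For any matrix $E$ indexed by points, $E[U]$ abbreviates $E[U,U]$. Note that $d_\varnothing(p,q)=0$ for all $p\le q$.

**Lemma 4.2.** *If $A$ is closed and $p\le q$, then $d_A(p,q)$ is the maximum weight of a mapping $M\subseteq A$ whose pairs lie between $p$ and $q$. In particular, if $A$ is closed and contains all pairs below $e$, then*
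$$\mathrm w(e)=\eta(e)+d_A(\mathsf l^+(e),\mathsf r^-(e)).$$

*Proof.* Suppose a path from $p$ to $q$ uses the jump edges of $e_1,\dots,e_k$, in this order. Each $e_i$ is left of the later ones. Hence the $e_i$, together with an optimal mapping below each of them, form a mapping between $p$ and $q$. It has the weight of the path, and it is contained in $A$ because $A$ is closed.

Conversely, given $M$, let $e_1,\dots,e_k$ be its pairs that are below no other pair of $M$. They are ordered from left to right, so one path from $p$ to $q$ uses all their jump edges. Every other pair of $M$ is below exactly one $e_i$. Thus the weight of $M$ is at most $\sum_i\mathrm w(e_i)$. ∎

### 4.2 A decomposition scheme for pairs of nodes

For every inner node, call one child with a largest subtree *heavy*. Rank the nodes of each tree by the postorder that visits the heavy child first and then the other children from left to right. A proper descendant always has a smaller rank than its ancestor. The ranks do not affect the parenthesis strings, which keep their original order.

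A *range* is a set $C$ of nodes with consecutive ranks. Let $P(C)$ be the set of positions adjacent to a parenthesis of a node in $C$, so that $|P(C)|\le4|C|$. A position in $P(C)$ is a *cut* of $C$ if it is also adjacent to a parenthesis of a node outside $C$. We denote the set of cuts by $\partial C$. The whole tree has no cuts.

**Lemma 4.3.** *Every range has $O(\log n)$ cuts.*

*Proof.* A range is the difference of two prefixes of the order, and each of its cuts is a cut of one of them. So it suffices to consider the set of nodes ranked before some node $v$. This set consists of the proper descendants of $v$ and, for each $u$ on the path from $v$ to the root, the subtrees of the siblings visited before $u$.

The proper descendants of $v$ occupy one interval of the parenthesis string. A heavy $u$ contributes nothing. Any other non-root $u$ contributes at most two intervals: one for its left siblings and one for its heavy sibling. The subtree of the parent of such a $u$ is at least twice as large as that of $u$, so there are at most $\log_2 n$ such nodes. The set therefore occupies at most $2\log_2n+1$ intervals. ∎

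**Definition 4.4.** A *block* is a set of pairs $X=C\times C'$, where $C$ is a range of $F$ and $C'$ is a range of $F'$. Its *region*, *boundary* and *interior* are
$$V(X)=P(C)\times P(C'),\qquad \partial X=(\partial C\times P(C'))\cup(P(C)\times\partial C'),\qquad \operatorname{int}X=V(X)\setminus\partial X.$$

Thus $(x,x')$ is in $\operatorname{int}X$ exactly when all parentheses adjacent to $x$ belong to $C$ and all those adjacent to $x'$ belong to $C'$.

To *split* a block, halve the longer of its two ranges, choosing $C$ in case of a tie. This gives blocks $X_1$ and $X_2$, where $X_1$ has the lower ranks.

### 4.3 Algorithm for TED

Let $B\subseteq U$ be sets of points, and let $E$ and $D$ be square matrices indexed by $U$ and $B$, respectively. Define
$$\mathsf{patch}(E,D)=\max\big(E,\ E[U,B]\star D\star E[B,U]\big),$$
with the maximum taken entrywise. If $B$ is empty, the result is $E$. The next lemma, proved in Section 4.5, says that edges inserted on one side of a boundary affect the other side only through the distances on that boundary.

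**Lemma 4.5.** *Let $X$ be a block, let $U\supseteq\partial X$ be a set of points, and let $A\subseteq A'$ be sets of pairs. Suppose that either*

*(a) $A'\setminus A$ is disjoint from $X$, and $U\subseteq V(X)$; or*

*(b) $A'\setminus A$ is contained in $X$, and $U$ is disjoint from $\operatorname{int}X$.*

*Then $d_{A'}[U]=\mathsf{patch}(d_A[U],\,d_{A'}[\partial X])$.*

Below, $A$ denotes the set of pairs inserted so far. It is initially empty and is needed only for the analysis.

> **Algorithm 1: $\mathsf{Solve}(X,D)$**
>
> **Input:** A block $X$ disjoint from $A$, and $D=d_A[\partial X]$.
>
> **Output:** $d_A[\partial X]$ after all pairs of $X$ have been inserted.
>
> 1. If $|X|=1$, let $U\gets V(X)$. Otherwise split $X$ into $X_1,X_2$ and let $U\gets\partial X\cup\partial X_1\cup\partial X_2$.
> 2. Let $E\gets\mathsf{patch}(d_\varnothing[U],D)$.
> 3. If $X=\{e\}$, compute $\mathrm w(e)\gets\eta(e)+E[\mathsf l^+(e),\mathsf r^-(e)]$ and insert $e$ into $A$. Then, for all $p,q\in U$, set
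> $$E[p,q]\gets\max\big(E[p,q],\ E[p,\mathsf l(e)]+\mathrm w(e)+E[\mathsf r(e),q]\big).$$
> 4. Otherwise, for $i=1,2$ in turn, set $E\gets\mathsf{patch}\big(E,\ \mathsf{Solve}(X_i,E[\partial X_i])\big)$.
> 5. Return $E[\partial X]$.

We call $\mathsf{Solve}$ on $F\times F'$. This block has an empty boundary, so the initial $D$ is the empty matrix.

**Lemma 4.6.** *The set $A$ is closed at all times. Every call meets its specification, and every value $\mathrm w(e)$ is computed correctly.*

*Proof.* If $f$ is below $e$, then both nodes of $f$ have smaller ranks than the corresponding nodes of $e$. So the split that separates $f$ from $e$ puts $f$ in $X_1$, and $f$ is inserted first. Hence $A$ is always closed, and it contains all pairs below $e$ by the time $e$ is reached.

We show by induction on $|X|$ that, given a correct input, $E=d_A[U]$ holds after every update in lines 2–4. For line 2, note that $U\subseteq V(X)$ and $A\cap X=\varnothing$. So Lemma 4.5(a) applies to the sets $\varnothing\subseteq A$.

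In line 3, the four points determined by $e$ lie in $U=V(X)$, and Lemma 4.2 gives the value of $\mathrm w(e)$. The update of $E$ is correct because a path uses the new edge at most once.

In line 4, each recursive call receives a correct input, so by induction it returns the new distances on $\partial X_i$. By the description of the interior after Definition 4.4, a point of $\operatorname{int}X_i$ lies in $\operatorname{int}X$ and outside $V(X_{3-i})$. It therefore belongs to none of $\partial X$, $\partial X_1$ and $\partial X_2$. So $U$ is disjoint from $\operatorname{int}X_i$, and Lemma 4.5(b) applies to the block $X_i$. ∎

### 4.4 Proof of Main Theorem 1

By Lemma 4.6 the algorithm computes $\mathrm w(\rho)$. It remains to bound the running time.

Define the *scale* of a call on $C\times C'$ as $s=|C'|$. The blocks first have shapes $n\times m,\ \frac n2\times m,\ \dots,\ m\times m$, and afterwards shapes $\frac s2\times s$ and $s\times s$ for $s\le m$. Blocks of one shape partition $F\times F'$. Hence there are at most $4nm/s^2$ calls of scale $s$.

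In a call of scale $s$, each of $X$, $X_1$ and $X_2$ is a block $C\times C'$ with
$$|C'|\le s,\qquad\text{and}\qquad |C|\le s\ \text{ or }\ C'=F'.\tag{1}$$
Its boundary has at most $4|\partial C||C'|+4|C||\partial C'|$ points, and the second term vanishes if $C'=F'$. Lemma 4.3 thus gives $|U|=O(s\log n)$. This also holds when $|X|=1$, since then $|U|\le16$.

A call performs at most three patches, that is, at most six products of dimensions at most $|U|$. These take time $O(\mathsf T_{\mathsf{MUL}}(s)\log^3n)$. The remaining work of the call is $O(|U|^2)$, plus $O(|C|+|C'|)$ for listing positions and cuts. This last term is dominated by the products unless $|C|>m$, and it sums to $O(n\log n)$ over those calls. By regularity, the total time is
$$O\Bigg(\sum_{s=1,2,4,\dots,m}\frac{nm}{s^2}\,\mathsf T_{\mathsf{MUL}}(s)\log^3n\Bigg)=O\Big(\frac nm\,\mathsf T_{\mathsf{MUL}}(m)\log^4n\Big).\qquad∎$$

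By Lemma 4.2, every finite entry of a distance matrix is a sum of at most $m$ values of $\eta$. In particular, polynomially bounded integer costs lead to products of polynomially bounded integers.

### 4.5 Patching distance matrices

*Proof of Lemma 4.5.* Let $X=C\times C'$. An endpoint of the jump edge of $(v,v')$ has its coordinates adjacent to parentheses of $v$ and of $v'$. This has two consequences:

- The jump edge of a pair in $X$ has both endpoints in $V(X)$.
- The jump edge of a pair outside $X$ has no endpoint in $\operatorname{int}X$.

Also, a grid edge at an interior point steps over a parenthesis of $C$ or of $C'$, so its other endpoint is in $V(X)$. Hence all neighbors of an interior point lie in $V(X)$. It follows that
$$\text{a path with one end in }V(X)\text{ and the other end outside }\operatorname{int}X\text{ meets }\partial X.\tag{2}$$
Indeed, walk along the path from the former end, ignoring directions. The first point outside $\operatorname{int}X$ lies in $V(X)$, and so in $\partial X$.

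Now fix $p,q\in U$. Every finite candidate for the $(p,q)$ entry of the patch is the weight of a path in $G_{A'}$. So the entry is at most $d_{A'}(p,q)$.

For the converse, assume $p\le q$ and take a longest path from $p$ to $q$ in $G_{A'}$. Call the jump edges of $A'\setminus A$ *new*. If the path has no new edge, its weight is at most $d_A(p,q)$. Otherwise, consider its part before the first new edge and its part after the last new edge. Each part is a path in $G_A$ joining a point of $U$ with an endpoint of a new edge.

Under (a), the point of $U$ lies in $V(X)$ and the endpoint lies outside $\operatorname{int}X$. Under (b), the roles are reversed. In both cases (2) gives a point $b\in\partial X$ on the first part and a point $b'\in\partial X$ on the last part. Therefore
$$d_{A'}(p,q)\le d_A(p,b)+d_{A'}(b,b')+d_A(b',q),$$
and the right-hand side is at most the $(p,q)$ entry of the patch. ∎

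## 5 Unweighted Tree Edit Distance

For unit costs we have $\eta\in\{0,1,2\}$, including on the pairs added by padding. We run Algorithm 1 unchanged and only compute its products differently.

**Lemma 5.1.** *If $A$ is closed and $p\le\tilde p\le\tilde q\le q$, then*
$$d_A(\tilde p,\tilde q)\ \ge\ d_A(p,q)-2\big(\|\tilde p-p\|_1+\|q-\tilde q\|_1\big).$$

*Proof.* By Lemma 4.2, some mapping $M\subseteq A$ between $p$ and $q$ has weight $d_A(p,q)$. Passing from $p,q$ to $\tilde p,\tilde q$ trims $\|\tilde p-p\|_1+\|q-\tilde q\|_1$ parentheses from the two strings. Remove from $M$ the pairs that own a trimmed parenthesis. Each parenthesis belongs to at most one pair of $M$, and each pair weighs at most $2$. The remaining pairs lie between $\tilde p$ and $\tilde q$, so Lemma 4.2 gives the claim. ∎

An *$s$-segment* is a set of at most $2s+1$ consecutive points on a horizontal or vertical line of the grid, listed in increasing order.

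**Lemma 5.2.** *Let $A,A'$ be closed and let $I,J,K,L$ be $s$-segments. Given its three factors, the product $d_A[I,J]\star d_{A'}[J,K]\star d_A[K,L]$ can be computed in time $O(\mathsf T_{\mathsf{MonMUL}}(s))$.*

*Proof.* Because of the grid edges, each factor has non-increasing columns and non-decreasing rows, with $-\infty$ entries included. Its largest entry $\mu$ is therefore in the top right corner. If $\mu=-\infty$ for some factor, the whole product is $-\infty$. Otherwise, by Lemma 5.1, all finite entries of a factor lie in $[\mu-8s,\mu]$.

In each factor, replace every finite entry $z$ by $\mu-z$ and every $-\infty$ by $24s+1$. The three new matrices have non-decreasing columns and non-negative integer entries of size $O(s)$. So does the min-plus product of the first two. After making the matrices square by repeating last rows and columns, two calls to MonMUL give the min-plus product of all three.

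An entry $y>24s$ of the result corresponds to $-\infty$. An entry $y\le24s$ corresponds to $\mu_1+\mu_2+\mu_3-y$, where $\mu_1,\mu_2,\mu_3$ are the largest entries of the three factors. ∎

*Proof of Main Theorem 2.* Consider a call of scale $s$. If a range $C$ has at most $s$ nodes, then by Lemma 4.3 the set $P(C)$ is a union of $O(\log n)$ intervals with at most $2s+1$ positions each. Together with (1), this shows that each boundary in the call is a union of $O(\log^2n)$ $s$-segments. The same then holds for $U$.

By the proof of Lemma 4.6, every patch evaluates a product $d_A[U,B]\star d_{A'}[B,B]\star d_A[B,U]$, where $B$ is one of these boundaries and $A,A'$ are closed. Apply Lemma 5.2 to all quadruples of segments with $I,L$ from $U$ and $J,K$ from $B$, and take entrywise maxima. Overlaps between segments do not affect a maximum.

A call of scale $s$ thus takes time $\tilde O(\mathsf T_{\mathsf{MonMUL}}(s))$. Summing over the scales as in Section 4.4 gives $\tilde O\big((n/m)\,\mathsf T_{\mathsf{MonMUL}}(m)\big)$. ∎
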